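# A counting proof of the sum-capacity limit for dense random interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Aldridge and Piechocki proved that the per-user sum capacity of a dense random Gaussian interference network converges in probability to $\frac12\mathbb E\log(1+2\,\mathrm{SNR})$. We give a three-step proof whose converse uses no geometry. The users who beat the interference-alignment rate at a given level force a pattern in the gain matrix. On $m$ given users, at most one of the $m!$ orderings of the receivers shows this pattern, so on average there are at most $3\sqrt K$ such users among $K$. Integrating over the level gives the theorem, under weaker hypotheses and with an explicit error bound.

## 1. Introduction

### The model

There are $K$ users, each consisting of a transmitter and a receiver. Let $a_{ij}\in[0,\infty)$ be the power gain from transmitter $i$ to receiver $j$. The gains do not change with time. In time slot $n=1,\dots,N$, receiver $j$ observes

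$$Y_j[n]=\sum_{i=1}^K \sqrt{a_{ij}}\;e^{\sqrt{-1}\,\phi_{ij}[n]}X_i[n]+Z_j[n].$$

The noises $Z_j[n]$ are standard complex Gaussian, the phases $\phi_{ij}[n]$ are uniform on $[0,2\pi)$, and all of these are independent. As in [4, 5], all terminals know the gains and the current and past phases.

Transmitter $i$ sends an independent uniform message $W_i$ to receiver $i$, subject to $\frac1N\sum_n|X_i[n]|^2\le1$. A rate vector $r$ is *achievable* if it lies in the closure of the set of rate vectors attainable with vanishing error probability. The sum capacity $C_\Sigma$ is the supremum of $\sum_i r_i$ over achievable $r$. Logarithms are natural, and we write

$$S_{ij}=\tfrac12\log(1+2a_{ij}).$$

**Theorem A** (Johnson, Aldridge and Piechocki [1, Theorem 1.5]). *Let $T_1,\dots,T_K,R_1,\dots,R_K$ be independent and uniform on a bounded region of $\mathbb R^D$ with smooth boundary. Let $a_{ij}=f(|T_i-R_j|)$, where $f$ is continuous and decreasing and $f(d)\le Cd^{-\alpha}$ for some $\alpha\ge D$. Then $C_\Sigma/K\to\frac12\mathbb E\log(1+2a_{11})$ in probability as $K\to\infty$.*

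### Previous proofs

The lower bound on $C_\Sigma$ comes from the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath [5]. The substance of Theorem A is the upper bound. Jafar [4] had proved the analogous bound for equal direct gains and i.i.d. cross gains, using a two-user "bottleneck" inequality. I know of two arguments that lead from that inequality to Theorem A.

The original proof [1] cuts the space of transmitter–receiver positions into boxes that shrink with $K$. It discards the boxes near the boundary or near certain diagonals, and matches the rest orthant by orthant. It then needs concentration of the box occupancies, a Riemann-sum approximation, and a bound on the largest direct gain.

The simplest earlier argument I know is by Aldridge, Johnson and Piechocki [2]; see also [3, Chapter 4]. It allows non-uniform positions with $\mathbb P(|T_1-R_1|\le\rho)\le c\rho^\beta$ for some $\beta>0$. It proves three probabilistic lemmas, on the largest direct gain, the probability of a bottleneck, and the variance of the number of bottlenecks. These feed a conditional second-moment estimate.

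As written, the argument in [2] fixes a rate vector before the network is drawn and shows that this vector is unlikely to be achievable. The best rate vector depends on the network, so a further step appears to be needed. The proof below handles all rate vectors at once and also recovers the theorem of [2].

### What is new

We replace these geometric and second-moment arguments by a single first-moment count. The count proves a more general statement.

**Theorem B.** *Suppose the random $K\times K$ gain matrix satisfies:*

- **(H1)** *its law is unchanged by any fixed permutation of its columns, that is, of the receivers;*
- **(H2)** *$S_{11},\dots,S_{KK}$ are independent copies of a random variable $S$ with $\mathbb ES<\infty$.*

*Then*

$$\mathbb E\left|\frac{C_\Sigma}K-\frac1K\sum_{i=1}^K S_{ii}\right|\;\le\;\int_0^\infty\min\left\{\frac3{\sqrt K},\ \mathbb P(2S>t)\right\}dt. \tag{1}$$

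*If this holds for every $K$ with the same $S$, then $C_\Sigma/K\to\mathbb ES$ in $L^1$, and hence in probability.*

The information-theoretic ingredients are the same three facts used in [1, 2]. They hold for every fixed gain matrix and every achievable $r$.

- **(F1) Alignment.** The vector $(S_{11},\dots,S_{KK})$ is achievable.
- **(F2) Single user.** $r_i\le2S_{ii}$.
- **(F3) Bottleneck.** If $i\ne j$ and $S_{jj}\le S_{ji}$, then $r_i+r_j\le2\max\{S_{ii},S_{ji}\}$.

These facts are not new. Section 4 proves them from textbook results, so nothing from [1–5] is assumed. The sum $\sum_m\binom Km/m!$ in Step 2 below is the one familiar from the first-moment bound on the longest increasing subsequence of a random permutation; see Hammersley [7].

## 2. Proof of Theorem B

For $t\ge0$, call a set $A$ of users **$t$-rigid** if, in each row of the submatrix $(S_{ji})_{j,i\in A}$, the diagonal entry is the unique largest among the entries that are at most $t$. Equivalently:

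$$S_{jj}\le t\ \text{ for all }j\in A,\qquad\text{and no distinct }i,j\in A\text{ satisfy }S_{jj}\le S_{ji}\le t.$$

Let $L_t$ be the largest size of a $t$-rigid set. It depends only on $t$ and the gains.

**Step 1. For every achievable $r$, the set $G_t=\{i: S_{ii}\le t<r_i\}$ is $t$-rigid.**

Otherwise some distinct $i,j\in G_t$ satisfy $S_{jj}\le S_{ji}\le t$. Then (F3) gives the contradiction

$$2t<r_i+r_j\le2\max\{S_{ii},S_{ji}\}\le2t.$$

**Step 2. $\mathbb EL_t\le3\sqrt K$.**

Fix a set $A$ of $m$ users. For each permutation of the columns indexed by $A$, consider the event that $A$ is $t$-rigid in the permuted matrix. These $m!$ events are disjoint, because each row dictates which column must supply its diagonal entry. By (H1) they are equally likely. Hence

$$\mathbb P(A\text{ is }t\text{-rigid})\le\frac1{m!}.$$

Every subset of a $t$-rigid set is $t$-rigid, so there are at least $2^{L_t}$ such sets. By Jensen's inequality,

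$$2^{\mathbb EL_t}\le\mathbb E\,2^{L_t}\le\sum_{m=0}^K\binom Km\frac1{m!}\le\sum_{m\ge0}\left(\frac{K^{m/2}}{m!}\right)^2\le\left(e^{\sqrt K}\right)^2\le2^{3\sqrt K}.$$

**Step 3. Integrate over $t$.**

User $i$ belongs to $G_t$ for an interval of values of $t$ of length $(r_i-S_{ii})^+$. Step 1 gives $|G_t|\le L_t$, and (F2) shows that every $i\in G_t$ has $2S_{ii}>t$. Therefore

$$\sum_i(r_i-S_{ii})\le\int_0^\infty|G_t|\,dt\le\int_0^\infty\min\bigl\{L_t,\ \#\{i:2S_{ii}>t\}\bigr\}\,dt.$$

The right side does not depend on $r$. It therefore bounds $C_\Sigma-\sum_iS_{ii}$, which is nonnegative by (F1). Taking expectations, applying Step 2 and dividing by $K$ gives (1).

Since $\int_0^\infty\mathbb P(2S>t)\,dt=2\,\mathbb ES<\infty$, the right side of (1) tends to $0$ by dominated convergence. Finally, $\frac1K\sum_iS_{ii}\to\mathbb ES$ in $L^1$ by the law of large numbers. ∎

## 3. Proof of Theorem A

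The receiver positions are i.i.d. and independent of the transmitter positions, so (H1) holds. The $S_{ii}$ are i.i.d., so it remains only to check that $S=S_{11}$ has finite mean.

Comparing volumes gives $\mathbb P(|T_1-R_1|\le\rho)\le c\rho^D$. For $t\ge1$, the event $2S>t$ forces $a_{11}>(e^t-1)/2\ge e^t/4$, and hence $|T_1-R_1|\le(4Ce^{-t})^{1/\alpha}$. Thus

$$\mathbb P(2S>t)=O\bigl(e^{-Dt/\alpha}\bigr). \tag{2}$$

So $\mathbb ES<\infty$, and Theorem B applies. ∎

The same argument has three further consequences.

1. **A rate of convergence.** Split the integral in (1) at $t=(\alpha/D)\log K$ and use (2). The integral is $O(K^{-1/2}\log K)$. By (2), $S$ also has finite variance. So in every dimension,
$$\mathbb E\left|\frac{C_\Sigma}K-\mathbb ES\right|=O\!\left(\frac{\log K}{\sqrt K}\right).$$

2. **General positions and attenuation.** We did not use smoothness of the boundary, or continuity or monotonicity of $f$. Uniformity entered only through the bound $c\rho^D$, and any bound $c\rho^\beta$ with $\beta>0$ serves equally well. This gives [2, Theorem 3], with the same rate.

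3. **Random fading.** Let $a_{ij}=M_{ij}f(|T_i-R_j|)$, as in [1, Section 4.2], where the $M_{ij}\ge0$ are i.i.d. and independent of the positions. Then (H1) still holds. So does (H2) whenever $\mathbb E\log(1+M_{11})<\infty$, because $1+2Mf\le(1+M)(1+2f)$. No separate matching lemma is needed.

## 4. Proofs of the three standard facts

In this section the gains are fixed. We use Fano's inequality, the chain rule, data processing, the maximum-entropy property of the Gaussian, and Shannon's random-coding theorem [8]. The last of these says that, on a memoryless channel, an i.i.d. random codebook of rate below the input–output mutual information has vanishing average error probability.

### Proof of (F2) and (F3)

This is the strong-interference argument of Sato [6], as used by Jafar [4, Lemma 1] and in [1, Lemma 2.1].

Take a sequence of codes with rates $r$ and vanishing error probability. The resulting bounds pass to the closure. For a set $B$ of users, let $W_B$ be their messages, and let $Q_B$ consist of all the phases together with the messages of the users outside $B$.

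For $i\in B$, the message $W_i$ is independent of $Q_B$, so Fano's inequality gives

$$Nr_i\le I(W_i;Y_i\mid Q_B)+o(N). \tag{3}$$

Given $Q_B$, the inputs of the users in $B$ are independent and all other inputs are constant. So $Y_i[n]$ has conditional variance $1+\sum_{k\in B}a_{ki}\operatorname{Var}(X_k[n]\mid Q_B)$. The Gaussian entropy bound, concavity of the logarithm and the power constraint give

$$I(W_B;Y_i\mid Q_B)=h(Y_i\mid Q_B)-h(Z_i)\le N\log\Bigl(1+\sum_{k\in B}a_{ki}\Bigr). \tag{4}$$

With $B=\{i\}$, inequalities (3) and (4) give $r_i\le\log(1+a_{ii})\le2S_{ii}$. This is (F2).

For (F3), suppose $i\neq j$ and $a_{jj}\le a_{ji}$. Given $Q_{\{j\}}$, we can subtract every signal except $X_j$ and undo its phases. This turns $Y_j$ and $Y_i$ into $\sqrt{a_{jj}}\,X_j+Z'$ and $\sqrt{a_{ji}}\,X_j+Z''$, where $Z'$ and $Z''$ are standard Gaussian noise sequences. The first channel can be simulated from the second by scaling down and adding independent noise. By data processing,

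$$I(W_j;Y_j\mid Q_{\{j\}})\le I(W_j;Y_i\mid Q_{\{j\}}).$$

Now put $B=\{i,j\}$, so that $Q_{\{j\}}=(W_i,Q_B)$. By (3), the last display, the chain rule and (4),

$$
\begin{aligned}
N(r_i+r_j)-o(N)&\le I(W_i;Y_i\mid Q_B)+I(W_j;Y_i\mid W_i,Q_B)\\
&=I(W_B;Y_i\mid Q_B)\le N\log(1+a_{ii}+a_{ji}).
\end{aligned}
$$

Since $\log(1+a_{ii}+a_{ji})\le2\max\{S_{ii},S_{ji}\}$, this proves (F3). ∎

### Proof of (F1)

This is the scheme of Nazer, Gastpar, Jafar and Vishwanath [5].

Cut the circle into $2q$ arcs of length $\delta=\pi/q$, where $q\ge2$. The *type* of a time slot is the $K\times K$ array of arcs containing its phases. The types are i.i.d. and uniform over $M=(2q)^{K^2}$ values. Call two types *opposite* if their off-diagonal arcs agree and all their diagonal arcs differ by $\pi$.

Fix $\eta\in(0,1)$ and let $\ell=\lfloor(1-\eta)N/M\rfloor$. With probability tending to $1$ as $N\to\infty$, every type occurs at least $\ell$ times. Otherwise, declare an error.

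For each $k\le\ell$, pair the $k$th slot of each type with the $k$th slot of the opposite type. Each transmitter sends the same symbol in both slots of a pair and is silent in all other slots. Each receiver subtracts its two observations. For each of the $M/2$ pairs of opposite types, this gives $\ell$ uses of a memoryless channel

$$\widetilde Y_j=\sum_i g_{ij}X_i+\widetilde Z_j.$$

Here $\widetilde Z_j$ is Gaussian with variance $2$. The matrices $(g_{ij})$ are i.i.d. over the uses, are known to the receivers, and satisfy

$$|g_{jj}|\ge(2-\delta)\sqrt{a_{jj}},\qquad|g_{ij}|\le\delta\sqrt{a_{ij}}\quad(i\ne j).$$

On each such channel use independent Gaussian codebooks, with variance approaching $1$ from below, and treat interference as noise. By the random-coding theorem and a union bound over the receivers, the users simultaneously achieve any rates per symbol below

$$\mathbb E\log\left(1+\frac{|g_{jj}|^2}{2+\sum_{i\ne j}|g_{ij}|^2}\right)\ \ge\ \log\left(1+\frac{(2-\delta)^2a_{jj}}{2+\delta^2\sum_{i\ne j}a_{ij}}\right).$$

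Each user sends $\ell M/2\sim(1-\eta)N/2$ symbols, each of them twice, so the power constraint is met. As $\eta,\delta\to0$, the resulting rate per time slot tends to $\frac12\log(1+2a_{jj})=S_{jj}$. ∎
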